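\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\define}[1]{\textit{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\haar}{\mathrm{m}}
\newcommand{\ringint}{\mathcal{O}}
\newcommand{\upperdens}{\mathrm{d}^*}
\newcommand{\condex}[2]{\mathbb{E}({#1}\,\vert\,{#2})}
\newcommand{\ghk}[1]{\vert\!\vert\!\vert{#1}\vert\!\vert\!\vert}
\newcommand{\mean}{\mathrm{M}}
\newcommand{\umean}{\overline{\mathrm{M}}}
\newcommand{\ip}{\mathrm{IP}}
\newcommand{\aip}{\mathrm{AIP}}

\title[A short proof of recurrence over rings of integers]{A short proof of polynomial multiple recurrence over rings of integers}
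\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergelson and Robertson that jointly intersective polynomials over the ring of integers of a number field have an $\aip^*_+$ set of multiple return times. Intersectivity enters through a single elementary fact: a double coset in a finitely generated nilpotent group that contains an $n$th power for every $n$ contains the identity. Positivity and largeness of the return times are then both read off from one polynomial orbit on a nilmanifold.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\Z$ acts on a probability space $(X,\mathscr{B},\mu)$ by measure-preserving maps $T^n$ and that $\mu(B) > 0$. One would like to know which polynomials $p_1,\dots,p_k$ guarantee that
\[
\mu(B \cap T^{p_1(n)}B \cap \cdots \cap T^{p_k(n)}B) > 0
\]
for many $n$. Furstenberg \cite{Fur77} proved this for $p_i(n) = in$, and Bergelson and Leibman \cite{BL96} for all polynomials vanishing at the origin. Bergelson, Leibman and Lesigne \cite{BLL08} showed that the exact condition is the existence of a common root modulo every positive integer. Their conjecture that the same holds for actions of $\Z^m$ is open; see \cite{FS26} for recent progress. Bergelson and Robertson \cite{BR16} settled the case of polynomial mappings that come from the ring of integers $\ringint_L$ of a number field $L$, with a strong conclusion about the size of the set of return times. Our purpose is to give a simpler proof of their theorem. Its statement uses two definitions.

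\begin{definition}
A family $p_1,\dots,p_k \in \ringint_L[x_1,\dots,x_d]$ is \define{jointly intersective} if every finite index subgroup of $\ringint_L$ contains $p_1(u),\dots,p_k(u)$ for some $u \in \ringint_L^d$.
\end{definition}

\begin{definition}
A subset of a countable abelian group is $\ip^*$ if, for every sequence $(u_j)$ in the group, it contains a sum $\sum_{j \in \alpha} u_j$ with $\alpha$ finite and non-empty. Write $\upperdens$ for upper Banach density, the supremum of the upper densities along all F\o{}lner sequences. Deleting a set with $\upperdens = 0$ from an $\ip^*$ set gives an $\aip^*$ set. Translates of $\ip^*$ and $\aip^*$ sets are called $\ip^*_+$ and $\aip^*_+$ respectively.
\end{definition}

Equivalently, $S$ is $\aip^*_+$ when $\upperdens(A \setminus S) = 0$ for some $\ip^*_+$ set $A$. The property therefore survives enlarging $S$ and deleting a set of zero upper Banach density.

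\begin{theorem}[Bergelson and Robertson]
\label{thm:main}
Suppose that $L$ is a number field, that $p_1,\dots,p_k \in \ringint_L[x_1,\dots,x_d]$ are jointly intersective, and that $T$ is an ergodic action of $(\ringint_L,+)$ on a compact metric probability space $(X,\mathscr{B},\mu)$. If $B \in \mathscr{B}$ has positive measure then, for some $c > 0$, the set
\[
\{ u \in \ringint_L^d : \mu(B \cap T^{p_1(u)}B \cap \cdots \cap T^{p_k(u)}B) \ge c \}
\]
is $\aip^*_+$.
\end{theorem}

Like \cite{BLL08} and \cite{BR16}, we reduce to translations on nilmanifolds. We quote the same background as \cite{BR16} does for this: the structure theorem for Gowers--Host--Kra seminorms (Theorem~\ref{thm:structure}) and the equidistribution and recurrence of polynomial orbits (Theorem~\ref{thm:leibman}). Neither mentions intersectivity or multiple correlations. Apart from textbook facts, everything else is proved here. The proof in \cite{BR16} has four further ingredients, and we replace each of them.

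\begin{enumerate}
\item It needs the fact that orbits along jointly intersective polynomials return to their starting point. This is proved in \cite[Sections~3 and 4]{BLL08} by analyzing polynomial orbits on tori and then on nilmanifolds in Malcev coordinates. We deduce what is needed from the separability of double cosets in finitely generated nilpotent groups. That theorem is due to Stebe \cite{Ste76}, and its proof takes two short paragraphs.

\item It passes from points to sets of positive measure by the differential-geometric density argument of \cite[Section~2]{BLL08}. We use continuity of translation in $\mathrm{L}^1$, as in the usual proof of Steinhaus's theorem.

\item It obtains the $\aip^*_+$ property from Leibman's decomposition \cite{Lei15} of correlations into a nilsequence and a null sequence, which extends \cite{BHK05}. We obtain the decomposition we need from the orthogonality relation for one conditional expectation.

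\item It upgrades Ces\`aro convergence to convergence in density by relating the seminorms of $T$ to those of the ergodic components of $T \times T$. We absorb signs into the van der Corput inequality, so that no product system appears. We also assume that all the seminorms vanish, so that no bound on the length of the induction is required.
\end{enumerate}

The two devices in (4) are familiar ones, and the induction is Bergelson's PET induction \cite{Ber87} as used by Leibman \cite{Lei05a}. The idea of deriving positivity from the presence of the diagonal in an orbit closure is that of \cite{BLL08}. As for (3), Frantzikinakis and Sclosa \cite{FS26} also study an orbit closure in the square of a nilmanifold. They identify it as a fiber product, a step we can omit, and they rely on \cite{BLL08} for (1). Andreevski and Hern\'andez \cite{AH26} have given a short proof of a very general decomposition into nil and null parts, starting from an approximate decomposition of Frantzikinakis; it does not address positivity. We know of no earlier use of Stebe's theorem for (1).

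Section~\ref{sec:preliminaries} collects what we need about means and nilmanifolds, and Section~\ref{sec:points} contains the argument with double cosets. The reduction to nilmanifolds is prepared in Section~\ref{sec:factors}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:recurrence}.

\section{Preliminaries}
\label{sec:preliminaries}

Write $R = \ringint_L$. Its additive group is isomorphic to some $\Z^m$, and its non-zero ideals have finite index. All functions are real-valued, and $T^n f$ means $f \circ T^n$.

An \define{invariant mean} on $\Z^D$ is a positive, translation-invariant linear functional $\lambda$ on $\ell^\infty(\Z^D)$ with $\lambda(1) = 1$. A subscript indicates the variable being averaged. Put
\[
\umean_u\, \phi(u) = \sup_\lambda \lambda_u\, \phi(u).
\]
It is standard that this is also the supremum, over all F\o{}lner sequences, of the limit superior of the averages of $\phi$. In particular $\upperdens(S) = \umean\, 1_S$. Moreover, the averages of $\phi$ converge to one value along every F\o{}lner sequence exactly when all invariant means take that value at $\phi$, and we then denote it by $\mean_u\, \phi(u)$. Jensen's inequality gives $(\umean\, \phi)^r \le \umean(\phi^r)$ for $\phi \ge 0$ and $r \ge 1$. Call $\phi$ \define{null} if $\umean |\phi| = 0$. In that case $\upperdens(\{ |\phi| \ge \varepsilon \}) = 0$ for all $\varepsilon > 0$.

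The following form of van der Corput's inequality has absolute values inside all the means.

\begin{lemma}
\label{lem:vdc}
If $v$ and $w_u$, $u \in \Z^D$, lie in the unit ball of a real Hilbert space then
\[
\big( \umean_u |\langle v, w_u \rangle| \big)^2 \le \umean_h\, \gamma(h), \qquad \text{where} \quad \gamma(h) = \umean_u |\langle w_u, w_{u+h} \rangle|.
\]
\end{lemma}

\begin{proof}
Neither side is affected by changing the signs of the $w_u$, so assume $\langle v, w_u \rangle \ge 0$. For an invariant mean $\lambda$ and a finite non-empty set $Q$, invariance and Cauchy--Schwarz give
\[
\big( \lambda_u \langle v, w_u \rangle \big)^2 \le \lambda_u \bigg\Vert \frac{1}{|Q|} \sum_{h \in Q} w_{u+h} \bigg\Vert^2 \le \frac{1}{|Q|^2} \sum_{h,h' \in Q} \gamma(h - h').
\]
The right-hand side is at most the average of $\gamma$ over some translate of $Q$. Now let $Q$ run through a F\o{}lner sequence.
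\end{proof}

A \define{nilmanifold} is a compact quotient $G/\Gamma$ of a nilpotent Lie group by a discrete subgroup. It carries a $G$-invariant probability measure $\haar$. A \define{nilrotation} is an action $T^n x = a(n)x$ of $\Z^m$ on $(G/\Gamma,\haar)$, where $a : \Z^m \to G$ is a homomorphism. We always take $G$ to be compactly generated, so that the stabilizer of each point is finitely generated. For an ergodic nilrotation this costs nothing, because the open subgroup generated by $a(\Z^m)$ and the identity component of $G$ is transitive.

A \define{polynomial orbit} in $G/\Gamma$ is a sequence
\[
z(t) = g_1^{q_1(t)} \cdots g_r^{q_r(t)} z_0, \qquad t \in \Z^D,
\]
with $g_j \in G$, $z_0 \in G/\Gamma$ and $q_j \in \Z[t_1,\dots,t_D]$.

\begin{theorem}
\label{thm:leibman}
Let $Y$ be the closure of a polynomial orbit $z(t)$ in $G/\Gamma$.
\begin{enumerate}
\item[(a)] There is a closed connected subgroup $H$ of $G$ such that $Y$ is a finite union of closed $H$-orbits, and an $H$-invariant probability measure $\nu$ with support $Y$ such that $\mean_t\, F(z(t)) = \int F \intd\nu$ for all $F \in C(Y)$.
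\item[(b)] If $U \subset G/\Gamma$ is open and meets $Y$ then $\{ t : z(t) \in U \}$ is $\ip^*_+$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem~B]{Lei05b}; the measure $\nu$ is a convex combination of the Haar measures of the $H$-orbits. Part (b) expresses the distality of nilrotations, since a polynomial orbit is a continuous image of an orbit of a nilrotation \cite{Lei05b}. It is also a special case of \cite[Theorem~0.5]{BL18}.

We will use two consequences of smoothing along $H$.

\begin{lemma}
\label{lem:smoothing}
Let $Y$, $H$ and $\nu$ be as in Theorem~\ref{thm:leibman}.
\begin{enumerate}
\item[(a)] If $E \subset Y$ is Borel and $\nu(E) = 0$ then, for every $y \in Y$, we have $hy \notin E$ for Haar almost every $h \in H$.
\item[(b)] If $\mathscr{A}$ is an $H$-invariant $\sigma$-algebra of Borel subsets of $Y$ and $F \in C(Y)$ then $\condex{F}{\mathscr{A}}$ has a continuous version.
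\end{enumerate}
\end{lemma}

\begin{proof}
Fix a right Haar measure on $H$. For a non-negative $\rho \in C_c(H)$ of integral $1$ and a bounded Borel function $F$ on $Y$ put
\[
F_\rho(y) = \int_H \rho(h) F(hy) \intd h.
\]
Then $F_\rho(gy) = \int_H \rho(hg^{-1}) F(hy) \intd h$ depends continuously on $g \in H$. Since $Y$ consists of finitely many closed orbits, each orbit map $g \mapsto gy$ is an open map into $Y$. Hence $F_\rho$ is continuous on $Y$.

In (a), every $(1_E)_\rho$ is continuous, non-negative and of integral $\nu(E) = 0$, so it vanishes identically.

In (b), let $\Psi$ be a bounded Borel version of $\condex{F}{\mathscr{A}}$. Conditioning on $\mathscr{A}$ commutes with $H$, so $\Psi_\rho = \condex{F_\rho}{\mathscr{A}}$ almost everywhere, and $\Vert \Psi - \Psi_\rho \Vert_{\mathrm{L}^\infty(\nu)} \le \sup |F - F_\rho|$. The right-hand side tends to zero as the support of $\rho$ shrinks to the identity. Because $\nu$ has full support, the continuous functions $\Psi_\rho$ then converge uniformly, and their limit is a version of $\Psi$.
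\end{proof}

\section{Recurrence for points of nilmanifolds}
\label{sec:points}

This section contains all the arithmetic in the proof. We begin with a form of Stebe's theorem \cite{Ste76}. Recall that a finitely generated nilpotent group satisfies the ascending chain condition on subgroups and, if infinite, has a central element of infinite order \cite[Section~5.2]{Rob96}.

\begin{lemma}
\label{lem:stebe}
Let $A$ and $A'$ be subgroups of a finitely generated nilpotent group $\Lambda$ and let $g \in \Lambda$. If $AgA'$ contains an $n$th power for every $n \in \N$ then it contains the identity.
\end{lemma}

\begin{proof}
Suppose not. Dividing by a normal subgroup that is maximal among those disjoint from $AgA'$, we may assume that $AgA'$ meets every non-trivial normal subgroup. The group $\Lambda$ is infinite, as otherwise the hypothesis with $n = |\Lambda|$ would give the identity. So it has a central element $\zeta$ of infinite order. The set $K = \{ j \in \Z : \zeta^j \in AgA' \}$ meets $n\Z$ for every $n \in \N$, because $\langle \zeta^n \rangle$ is normal and non-trivial.

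If $i,j \in K$ then $\zeta^i$ and $\zeta^j$ lie in the same double coset, so $\zeta^i = a \zeta^j a'$ with $a \in A$ and $a' \in A'$. By centrality $\zeta^{l+i-j} = a \zeta^l a'$ for all $l$, whence $K + i - j \subset K$. Thus $K$ is a coset of a subgroup of $\Z$. A coset that meets every $n\Z$ contains $0$, which is a contradiction.
\end{proof}

\begin{proposition}
\label{prop:points}
Let $Y \subset G/\Gamma$ be a finite union of orbits of a subgroup $H$ of $G$, let $b : \Z^r \to G$ be a homomorphism and let $z \in G/\Gamma$. If for every $n \in \N$ there is $t \in \Z^r$ with $b(nt)z \in Y$ then $z \in Y$.
\end{proposition}

\begin{proof}
One of the orbits contains a point of the form $b(n!\,t)z$ for infinitely many $n$, and therefore a point of the form $b(nt)z$ for every $n$. Write this orbit as $Hgz$ with $g \in b(\Z^r)$. Let $\Gamma_z$ be the stabilizer of $z$, and let $\Lambda$ be the finitely generated nilpotent group generated by $\Gamma_z$ and $b(\Z^r)$.

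If $b(nt)z \in Hgz$ then $b(t)^n = hg\gamma$ for some $h \in H$ and $\gamma \in \Gamma_z$, and this equation forces $h \in \Lambda$. So the double coset $(H \cap \Lambda) g \Gamma_z$ contains an $n$th power of an element of $\Lambda$ for every $n$. By Lemma~\ref{lem:stebe} it contains the identity, and hence $z \in Hgz$.
\end{proof}

\section{Characteristic factors for polynomial correlations}
\label{sec:factors}

Throughout this section $T$ is an ergodic action of $R$ on a compact metric probability space $(X,\mathscr{B},\mu)$. The \define{Gowers--Host--Kra seminorms} of $f \in \mathrm{L}^\infty(\mu)$ are given by
\begin{equation}
\label{eqn:seminorms}
\ghk{f}_1 = \Big| \int f \intd\mu \Big|, \qquad \ghk{f}_{s+1}^{2^{s+1}} = \mean_n \ghk{f \cdot T^n f}_s^{2^s},
\end{equation}
where the means exist by the mean ergodic theorem applied to the Host--Kra cube measures. The structure theorem is due to Host and Kra \cite{HK05} for actions of $\Z$, and to Griesmer \cite[Lemma~4.4.3 and Theorem~4.10.1]{Gri09} for actions of $\Z^m$. See also \cite[Theorem~1.2]{CS23}.

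\begin{theorem}
\label{thm:structure}
There are factors $\mathscr{Z}_1 \subset \mathscr{Z}_2 \subset \cdots \subset \mathscr{B}$, each an inverse limit of nilrotations, such that $\ghk{f}_{s+1} = 0$ if and only if $\condex{f}{\mathscr{Z}_s} = 0$.
\end{theorem}

We show that a polynomial correlation is null if one of its functions has all seminorms zero. The linear case comes first.

\begin{lemma}
\label{lem:linear}
For any non-zero $R$-linear forms $\ell_1,\dots,\ell_k : R^d \to R$ there is a constant $C$ such that, whenever $|f_0|,\dots,|f_k| \le 1$,
\[
\bigg( \umean_u \Big| \int f_0 \prod_{i=1}^k T^{\ell_i(u)} f_i \intd\mu \Big| \bigg)^{2^{k+1}} \le C \ghk{f_0}_{k+1}^{2^{k+1}}.
\]
\end{lemma}

\begin{proof}
The case $k = 0$ is the definition of $\ghk{\cdot}_1$. For $k \ge 1$ put $\ell_0 = 0$. The integral is $\langle f_k, w_u \rangle$, where $w_u = \prod_{i<k} T^{\ell_i(u) - \ell_k(u)} f_i$, and
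\[
\langle w_u, w_{u+h} \rangle = \int \prod_{i<k} T^{\ell_i(u)} \big( f_i \cdot T^{\ell_i(h) - \ell_k(h)} f_i \big) \intd\mu.
\]
By Lemma~\ref{lem:vdc}, Jensen's inequality and induction, the quantity to be estimated is at most a constant times $\umean_h\, \phi(-\ell_k(h))$, where $\phi(n) = \ghk{f_0 \cdot T^n f_0}_k^{2^k}$.

The image of $\ell_k$ is a non-zero ideal, so it has finitely many coset representatives $0 = n_1,\dots,n_J$. If $\lambda$ is an invariant mean on $R^d$ then $\psi \mapsto \frac{1}{J} \sum_j \lambda_h\, \psi(n_j - \ell_k(h))$ is an invariant mean on $R$. Since $\phi \ge 0$, it follows from \eqref{eqn:seminorms} that $\umean_h\, \phi(-\ell_k(h)) \le J \ghk{f_0}_{k+1}^{2^{k+1}}$.
\end{proof}

\begin{proposition}
\label{prop:pet}
Let $p_0,\dots,p_k \in R[x_1,\dots,x_d]$ be such that $p_i - p_0$ is non-constant for each $i \ge 1$, and let $|f_0|,\dots,|f_k| \le 1$. If $\ghk{f_0}_s = 0$ for all $s$ then
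\[
I(u) = \int \prod_{i=0}^k T^{p_i(u)} f_i \intd\mu
\]
is null.
\end{proposition}

\begin{proof}
Subtracting one polynomial from all the $p_i$ changes neither $I$ nor the hypothesis. After subtracting a $p_j$ that maximizes $\deg(p_0 - p_j)$, we may assume that $p_0$ has the largest degree in the family. We prove the result for such families by induction on their \define{weight}. This is the sequence whose $e$th term, for $e \ge 1$, counts the distinct leading homogeneous parts of the members of degree $e$. Weights are well-ordered by comparing them at the largest $e$ where they differ.

If $\deg p_0 \le 1$ then Lemma~\ref{lem:linear} applies once we subtract $p_0$ and absorb the constant terms into the $f_i$. Suppose $\deg p_0 \ge 2$, and let $J$ be the set of $i$ for which $p_i$ is non-constant. Then $I(u) = \langle v, w_u \rangle$, where $w_u = \prod_{i \in J} T^{p_i(u)} f_i$ and $v$ is the product of the remaining factors. For fixed $h$, the sequence $\langle w_u, w_{u+h} \rangle$ has the same form as $I$, with the family
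\begin{equation}
\label{eqn:family}
p_i(x), \quad p_i(x+h) \qquad (i \in J)
\end{equation}
and with $f_0$ still attached to $p_0(x)$. This family has the same weight as the original one, and it has no constant members.

For each $i \in J$, some non-constant monomial in $x$ appears in $p_i(x+h) - p_0(x)$ with a coefficient that is a non-zero polynomial in $h$. For $i \ne 0$ this is seen by putting $h = 0$, and for $i = 0$ it holds because $\deg p_0 \ge 2$ and $R$ has characteristic zero. The zeros of a non-zero polynomial of degree $e$ occupy a proportion at most $e/|Q|$ of any translate of $Q^d$, for finite $Q \subset R$, so they have zero upper Banach density. Thus \eqref{eqn:family} satisfies the hypothesis of the proposition for all $h$ outside a set of zero upper Banach density.

Fix such an $h$. Among the members of \eqref{eqn:family} of least degree choose $q$ with $\deg(p_0 - q)$ maximal, and subtract $q$ from every member. The terms of the weight above $\deg q$ are unchanged and the term at $\deg q$ drops by one, so the weight decreases. Also, $p_0 - q$ has the largest degree in the new family. This is clear if $\deg q < \deg p_0$. Otherwise all members $p$ had the same degree, and the choice of $q$ gives
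\[
\deg(p - q) \le \max \{ \deg(p - p_0), \deg(p_0 - q) \} = \deg(p_0 - q).
\]
By induction $u \mapsto \langle w_u, w_{u+h} \rangle$ is null. Lemma~\ref{lem:vdc} now shows that $I$ is null.
\end{proof}

\section{Multiple recurrence for jointly intersective polynomials}
\label{sec:recurrence}

We first treat nilrotations and then deduce Theorem~\ref{thm:main}. In this section $p_1,\dots,p_k \in R[x_1,\dots,x_d]$ are jointly intersective and $p_0 = 0$.

\begin{theorem}
\label{thm:nil}
Let $T^n x = a(n)x$ be an ergodic action of $R$ on a nilmanifold $X = G/\Gamma$, and let $B \subset X$ be a Borel set with $\haar(B) > 0$. For some $c > 0$ the set
\[
\Big\{ u \in R^d : \haar \Big( \bigcap_{i=0}^k T^{-p_i(u)} B \Big) \ge c \Big\}
\]
is $\aip^*_+$.
\end{theorem}

\begin{proof}
By the ergodic theorem some $x_0 \in X$ has an orbit that equidistributes along some F\o{}lner sequence. This orbit is dense, and by Theorem~\ref{thm:leibman}(a) it equidistributes along every F\o{}lner sequence. Write
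\[
\xi_u(x) = (T^{p_0(u)}x, \dots, T^{p_k(u)}x) \in X^{k+1}.
\]
Once a $\Z$-basis of $R$ is chosen,
\[
(u,n,n') \mapsto \big( \xi_u(T^n x_0), \xi_u(T^{n'} x_0) \big)
\]
is a polynomial orbit in the nilmanifold $X^{2k+2}$. Let $Y$, $H \subset G^{2k+2}$ and $\nu$ be given by Theorem~\ref{thm:leibman}. Then $Y$ contains $(\xi_u(x), \xi_u(x'))$ for all $u$, $x$ and $x'$. Applying invariant means in $n'$, $n$ and $u$ successively gives an invariant mean in $(u,n,n')$, so
\begin{equation}
\label{eqn:nu}
\int F \intd\nu = \mean_u \iint F(\xi_u(x), \xi_u(x')) \intd\haar(x) \intd\haar(x')
\end{equation}
for all $F \in C(Y)$. In particular, each of the $2k+2$ marginals of $\nu$ is $\haar$.

\smallskip
\emph{Step 1: $Y$ contains the diagonal.} Fix $x \in X$ and put $\bar{x} = (x,\dots,x) \in X^{2k+2}$. Define a homomorphism $b : R^k \to G^{2k+2}$ by
\[
b(t) = (1, a(t_1), \dots, a(t_k), 1, a(t_1), \dots, a(t_k)).
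\]
For every $u$ the point $b(p_1(u),\dots,p_k(u)) \bar{x} = (\xi_u(x), \xi_u(x))$ lies in $Y$. For every $n \in \N$, joint intersectivity provides $u$ with $(p_1(u),\dots,p_k(u)) \in nR^k$. Hence $\bar{x} \in Y$ by Proposition~\ref{prop:points}.

\smallskip
\emph{Step 2: $\nu(B^{2k+2}) > 0$.} Otherwise Lemma~\ref{lem:smoothing}(a), applied at each point $\bar{x}$, and Fubini's theorem would give
\[
\haar(h_1^{-1}B \cap \cdots \cap h_{2k+2}^{-1}B) = 0
\]
for almost every $h = (h_1,\dots,h_{2k+2}) \in H$. But the left-hand side is continuous in $h$, by continuity of translation in $\mathrm{L}^1(\haar)$, and it equals $\haar(B)$ at the identity.

\smallskip
\emph{Step 3: up to small and null errors, the correlation is a continuous function of a polynomial orbit.} Put $c = \nu(B^{2k+2})/4$ and choose a continuous $f : X \to [0,1]$ with $(k+1) \Vert f - 1_B \Vert_1 < c$. Then
\[
\phi(u) = \int \prod_{i=0}^k T^{p_i(u)} f \intd\haar
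\]
differs from $\haar(\bigcap_i T^{-p_i(u)}B)$ by less than $c$ for every $u$. Write points of $Y$ as $(y,y')$ with $y,y' \in X^{k+1}$, and put
\[
F(y,y') = \prod_{i=0}^k f(y_i), \qquad F'(y,y') = \prod_{i=0}^k f(y'_i).
\]
Since the marginals of $\nu$ are $\haar$, we have $\int F' \intd\nu > \nu(B^{2k+2}) - c = 3c$.

Let $\mathscr{A}$ be the $\sigma$-algebra on $Y$ generated by $y$. It is $H$-invariant because $H$ acts coordinatewise, so $\condex{F'}{\mathscr{A}}$ has a continuous version $\Psi$ by Lemma~\ref{lem:smoothing}(b). Applying $T^n$ to all coordinates of $y$ preserves $Y$, $\nu$, $\mathscr{A}$ and $F'$, and so preserves $\Psi$. Applying $T^n$ to all coordinates of $y'$ preserves $Y$, $\nu$ and every $\mathscr{A}$-measurable function, and so also preserves $\Psi$. These invariances hold everywhere, since $\Psi$ is continuous and $\nu$ has full support. As the orbit of $x_0$ is dense, it follows that
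\[
\psi(u) = \Psi(\xi_u(x), \xi_u(x'))
\]
does not depend on $x$ or $x'$. Now $F - \Psi$ is $\mathscr{A}$-measurable and $F' - \Psi$ is orthogonal to all such functions, so \eqref{eqn:nu} gives
\[
0 = \int (F - \Psi)(F' - \Psi) \intd\nu = \mean_u \big( \phi(u) - \psi(u) \big)^2.
\]
Thus $\phi - \psi$ is null.

\smallskip
To finish, note that $\mean_u\, \psi(u) = \int \Psi \intd\nu = \int F' \intd\nu > 3c$, so the set $\{ u : \psi(u) > 3c \}$ is non-empty. It is the set of visits of the polynomial orbit $u \mapsto (\xi_u(x_0), \xi_u(x_0))$ to an open set, and so it is $\ip^*_+$ by Theorem~\ref{thm:leibman}(b). For all $u$ in this set, apart from a set of zero upper Banach density, we have $\phi(u) > 2c$ and hence $\haar(\bigcap_i T^{-p_i(u)}B) > c$.
\end{proof}

The passage from nilrotations to their inverse limits in the proof below is the standard one; see \cite{FKO82} and \cite[Lemma~2.1]{BLL08}.

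\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing each $p_i$ by $-p_i$, we may work with the sets $T^{-p_i(u)}B$. Discarding repetitions, we may assume that $p_0,\dots,p_k$ are distinct. No difference $p_i - p_j$ with $i \ne j$ is then constant, for by joint intersectivity such a constant would lie in $nR$ for every $n \in \N$.

Let $\mathscr{Z}$ be the $\sigma$-algebra generated by the factors $\mathscr{Z}_s$ of Theorem~\ref{thm:structure} and put $g = \condex{1_B}{\mathscr{Z}}$. All the seminorms of $1_B - g$ vanish. Replacing $1_B$ by $g$ in one position at a time, and applying Proposition~\ref{prop:pet} with that position relabeled as $0$, we find that
\begin{equation}
\label{eqn:null}
\mu \Big( \bigcap_{i=0}^k T^{-p_i(u)} B \Big) - \int \prod_{i=0}^k T^{p_i(u)} g \intd\mu
\end{equation}
is null.

Choose $\eta > 0$ such that $C = \{ g \ge \eta \}$ has positive measure. Since $C \in \mathscr{Z}$, the martingale theorem shows that $1_C$ is a limit in $\mathrm{L}^1$ of its conditional expectations on factors isomorphic to nilrotations. So for one such factor $\mathscr{D}$ the set
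\[
E = \Big\{ \condex{1_C}{\mathscr{D}} > 1 - \frac{1}{2k+2} \Big\} \in \mathscr{D}
\]
has positive measure. On $\bigcap_i T^{-p_i(u)}E$, each of the $k+1$ sets $T^{-p_i(u)}C$ has conditional probability greater than $1 - 1/(2k+2)$ given $\mathscr{D}$, so their intersection has conditional probability at least $1/2$. Therefore
\[
\int \prod_{i=0}^k T^{p_i(u)} g \intd\mu \ge \frac{\eta^{k+1}}{2}\, \mu \Big( \bigcap_{i=0}^k T^{-p_i(u)} E \Big)
\]
for every $u$. By Theorem~\ref{thm:nil}, applied to the ergodic nilrotation $\mathscr{D}$, there is $c > 0$ such that the right-hand side is at least $2c$ on an $\aip^*_+$ set. Deleting the set of zero upper Banach density on which \eqref{eqn:null} exceeds $c$ in absolute value leaves an $\aip^*_+$ set on which $\mu(\bigcap_i T^{-p_i(u)}B) \ge c$.
\end{proof}

\end{document}
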